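\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\bD{\mathbf{D}}
\newcommand\cB{\mathcal{B}}
\newcommand\cR{\mathcal{R}}
\newcommand\CH{\mathrm{CH}}
\newcommand\Ch{\mathrm{Ch}}
\newcommand\SO{\mathrm{SO}}
\newcommand\pr{\mathrm{pr}}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Demazure algebras and the $J$-invariant]{Demazure algebras \\ and the values of the $J$-invariant}
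\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which subrings of the mod $2$ Chow ring of the flag variety of $\SO_{2n+1}$ arise as the ring of rational cycles of a quadratic form. They are exactly the graded subrings that are stable under the formal affine Demazure algebra of the additive formal group law and under the Steenrod operations. Equivalently, every set allowed by the Steenrod operations is the $J$-invariant of a quadratic form. The forms that we construct are explicit and are defined over rational function fields of characteristic $2$. This gives the complete list of values of the $J$-invariant and answers, in characteristic $2$, a question raised by Vishik in 2005. For each of these forms we also construct a generic splitting variety of the least possible dimension, which is a tower of affine quadrics.
\end{abstract}

\maketitle

\tableofcontents

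\section{Introduction}

The push-pull operators on the flag variety $G/B$ of a split semisimple group survive twisting by a $G$-torsor. For this reason the Hecke-type algebras that they generate have become a basic tool in the study of algebraic cycles on twisted flag varieties. Hoffnung, Malag\'on-L\'opez, Savage and Zainoulline \cite{HMSZ14} attached such an algebra, the \emph{formal affine Demazure algebra} $\bD_F$, to every formal group law $F$. It is known to control the \emph{generic} twist. The cycles that descend to the flag variety of a generic torsor are those in the image of the characteristic map \cite{KM06}, and the motivic decompositions of such varieties are governed by $\bD_F$-modules \cite{NPSZ18}. For other torsors more cycles descend, and one would like to know all the possibilities.

Two kinds of operators constrain the answer. The cycles that descend, called \emph{rational} cycles, form a graded subring of the mod $p$ Chow ring of $G/B$. This subring is a module over the algebra $\bD_A$ of the additive formal group law, and it is stable under the Steenrod operations. The question studied in the present paper is whether there are any further constraints, in the case $G=\SO_{2n+1}$ and $p=2$.

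In this case a torsor is a quadratic form $q$ of dimension $2n+1$, and the ring of rational cycles is encoded by a subset $J(q)\subseteq\{1,\dotsc,n\}$. This is the \emph{$J$-invariant} of Vishik \cite{Vi05}. It played an important role in the construction of fields of $u$-invariant $2^r+1$ \cite{Vi09}. It was extended to all semisimple groups by Petrov, Semenov and Zainoulline, who showed that it determines the shape of the motive of the twisted flag variety \cite{PSZ08}. Using Steenrod operations, Vishik proved that $J=J(q)$ is \emph{admissible}:
\begin{equation}\label{eq:admissible}
  i\in J,\quad \tbinom{i}{l}\text{ odd},\quad i+l\le n \qquad\Longrightarrow\qquad i+l\in J.
\end{equation}
He then asked whether every admissible set occurs \cite[Prop.~5.12 and Question~5.13]{Vi05}. Vishik worked in characteristic different from $2$. The invariant is defined over all fields in \cite{EKM08}, and \eqref{eq:admissible} holds over all fields by the work of Primozic \cite{Pri20}.

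The invariant has since been reinterpreted in terms of Hopf algebras and extended to other oriented cohomology theories \cite{PS21}. The restrictions obtained in this way from Morava $K$-theory turned out to follow from \eqref{eq:admissible} (see \cite[\S A3]{GLPS24}). In the other direction, the known values come from forms of small dimension and from special families, such as generic forms and Pfister neighbours. We are not aware of an earlier general construction in any characteristic. The difficulty is that one must produce the prescribed algebraic cycles, in arbitrary codimension, without producing any others.

Our main result is that \emph{every admissible set is the $J$-invariant of a quadratic form} (Theorem~\ref{thm:main}). The form can be chosen over a purely transcendental extension of any given field of characteristic $2$. It follows that the Demazure algebra and the Steenrod operations impose the only constraints on rational cycles (Theorem~\ref{thm:subrings}). In the following dictionary, our theorem says that the last two rows describe the same objects.

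\medskip
\begin{center}
\begin{tabular}{ll}
  Graded subrings of $\CH(G/B)/2$ & Subsets of $\{1,\dotsc,n\}$ \\
  \cmidrule(rl){1-1}\cmidrule(rl){2-2}
  Stable under $\bD_A$ & Closed under $i\mapsto 2i$ \\
  Stable under $\bD_A$ and the Steenrod operations & Admissible \\
  Rings of rational cycles & $J$-invariants
\end{tabular}
\end{center}
\medskip

\noindent We stress that characteristic $2$ is essential to the construction. We do not settle Vishik's question for fields of a fixed characteristic other than $2$ (see Remark~\ref{rem:char0}).

The proof rests on the following observation. For suitable forms in characteristic $2$, the maximal orthogonal Grassmannian has an open subset that is a fibre of an \emph{additive} map of affine spaces, and the complement of this subset has no points of odd degree. Cycles on the complement can then be ignored, as in Vishik's theory of isotropic Chow groups \cite{Vi22}. The additive map is triangular with respect to an order on binary expansions, and this is the order that appears in \eqref{eq:admissible}. Each admissible set therefore determines a linear subspace of the source. This subspace bounds the rational cycles from above, and it also cuts out the cycle that attains the bound. To see that this cycle is nonzero, we adapt Kato's lemma on logarithmic differential forms \cite{Kat82}.

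This paper is organized as follows. Section~\ref{sec:cycles} collects the facts about orthogonal flag varieties that we use. In Section~\ref{sec:demazure}, we classify the subrings that are stable under $\bD_A$. Section~\ref{sec:digits} translates admissibility into a condition on binary digits. We define the additive map and our quadratic forms in Section~\ref{sec:models}, and we prove the lifting lemma in Section~\ref{sec:lifting}. The main theorems are proved in Section~\ref{sec:realization}. Examples and consequences are given in Section~\ref{sec:examples}.

\section{Rational cycles on orthogonal flag varieties}\label{sec:cycles}

This section fixes notation and states the known results on which we rely (see \cite{Vi05} and \cite[Ch.~XVI]{EKM08} for details).

Fix $n\ge1$. We write $[m]=\{1,\dotsc,m\}$, with $[0]=\emptyset$, and $\|I\|=\sum_{i\in I}i$ for $I\subseteq[n]$. We denote the mod $2$ Chow ring by $\Ch$. A \emph{form} is a nondegenerate quadratic form of dimension $2n+1$ over a field. Here nondegenerate means that the projective quadric is smooth.

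For a form $q$, let $X_q$ be the variety of totally isotropic subspaces of dimension $n$. Let $\cB_q$ be the variety of flags $V_1\subset\dotsb\subset V_n$ of totally isotropic subspaces with $\dim V_i=i$. Both varieties are smooth, projective and geometrically integral, and $\dim X_q=\|[n]\|$. The form is \emph{split} if $X_q$ has a rational point. In that case $X_q$ and $\cB_q$ are the cellular varieties $X=G/P$ and $\cB=G/B$, where $G=\SO_{2n+1}$. Their Chow rings are free abelian groups and do not depend on the field.

Let $x_i=c_1\big((V_i/V_{i-1})^\vee\big)$, and let $e_j$ be the $j$-th elementary symmetric polynomial. We need the following facts.
\begin{itemize}
  \item[(C1)] There are classes $z_j\in\CH^j(X)$, $j\in[n]$, with $2z_j=c_j(V_n^\vee)=e_j(x_1,\dotsc,x_n)$. The products $z_I=\prod_{j\in I}z_j$, $I\subseteq[n]$, form a basis of $\CH(X)$. In $\Ch(X)$ we have $z_j^2=z_{2j}$, where $z_j=0$ for $j>n$ (see \cite[\S86]{EKM08}).
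  \item[(C2)] The pairing $(\alpha,\beta)\mapsto\deg(\alpha\beta)$ on $\CH(X)$ is perfect. Hence it is also perfect on $\Ch(X)$.
  \item[(C3)] The total Steenrod operation $S$ is a ring endomorphism of the mod $2$ Chow ring of a smooth variety. It commutes with pullbacks and field extensions, and
  \[
    S(x_i)=x_i+x_i^2,\qquad S(z_i)=\sum_{l\ge0}\tbinom{i}{l}z_{i+l}.
  \]
  In characteristic different from $2$, see \cite{Bro03} and \cite[Thm.~4.1]{Vi05}. In characteristic $2$ the operation is constructed in \cite{Pri20}, where it is shown to agree on split flag varieties with the one in characteristic $0$.
\end{itemize}

\begin{defin}[Rational cycles and the $J$-invariant]
Let $q$ be a form. A class in $\Ch(X)$ is \emph{rational} if it lies in the image of the map $\Ch(X_q)\to\Ch(X)$ given by extension of scalars to a splitting field of $q$. This does not depend on the splitting field. Rational classes in $\Ch(\cB)$ are defined in the same way. We set
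\[
  J(q)=\{j\in[n]\mid z_j\text{ is rational}\},\qquad D(q)=[n]\setminus J(q).
\]
\end{defin}

We follow the convention of \cite{Vi05}. In \cite{EKM08} it is $D(q)$ that is called the $J$-invariant. By (C3), the set $J(q)$ is admissible in the sense of \eqref{eq:admissible}.

\begin{lem}[Specialization]\label{lem:special}
Consider a family of forms over an affine space $\mathbb{A}$. Let $q$ be its fibre at the generic point of $\mathbb{A}$, and let $q'$ be its fibre at the generic point of a linear subspace. Then $D(q')\subseteq D(q)$.
\end{lem}

\begin{proof}
Let $\mathcal{X}\to\mathbb{A}$ be the corresponding family of Grassmannians. A class in $\CH^j(X_q)$ extends to a class $\alpha\in\CH^j(\mathcal{X})$, which can be restricted to $X_{q'}$. Let $\mu$ be a monomial of complementary degree in the Chern classes of $V_n$. The degree of $\alpha\mu$ is the same on both fibres, since it is given by the push-forward of $\alpha\mu$ to $\CH^0(\mathbb{A})=\Z$. These monomials span $\CH(X)\otimes\Q$ by (C1). By (C2), the two restrictions of $\alpha$ therefore have the same image in $\CH(X)$.
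\end{proof}

\section{Subrings stable under the Demazure algebra}\label{sec:demazure}

We now describe the constraint that the formal affine Demazure algebra places on rational cycles.

Let $\bD_A$ be the algebra of \cite[\S6]{HMSZ14} for the additive formal group law over $\Z$, formed with the character lattice of $G$ as in \cite{CZZ16}. It is generated by $\Z\llbracket x_1,\dotsc,x_n\rrbracket$ and the Demazure elements. It acts on $\CH(\cB)$. The $x_i$ act by multiplication. The $i$-th Demazure element acts as the push-pull operator $\Delta_i$ of the projection that forgets $V_i$ (see \cite{Dem74}). On $\CH(\cB)\otimes\Q$, which is generated by the $x_i$, we have
\[
  \Delta_i=\frac{1-s_i}{x_i-x_{i+1}}\quad(i<n),\qquad \Delta_n=\frac{1-s_n}{x_n}.
\]
Here $s_i$ exchanges $x_i$ and $x_{i+1}$ for $i<n$, and $s_n$ changes the sign of $x_n$. The tautological bundles and the projections exist on every $\cB_q$. Hence the rational classes in $\Ch(\cB)$ form a $\bD_A$-submodule.

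The variety $\cB$ is the flag bundle of $V_n$ over $X$, and the Chern classes of $V_n$ are even. Thus
\[
  \Ch(\cB)=C\otimes_{\F_2}\Ch(X),\qquad C=\F_2[x_1,\dotsc,x_n]/(e_1,\dotsc,e_n).
\]

\begin{defin}[$\cR_J$]
For $J\subseteq[n]$, let $\cR_J\subseteq\Ch(\cB)$ be the $C$-submodule generated by the classes $z_I$ with $I\subseteq J$.
\end{defin}

\begin{prop}\label{prop:stable}
The graded unital subrings of $\Ch(\cB)$ that are stable under $\bD_A$ are precisely the $\cR_J$ such that $2j\in J$ whenever $j\in J$ and $2j\le n$. Such a subring is stable under $S$ if and only if $J$ is admissible.
\end{prop}

\begin{proof}
Let $\cR$ be a stable subring. The operators $\Delta_1,\dotsc,\Delta_{n-1}$ are $\Ch(X)$-linear. Together with the $x_i$ they generate $\End_{\F_2}(C)$. Indeed, $C$ is a Frobenius algebra whose trace is the Demazure operator $\Delta$ of the longest permutation, so the operators $a\Delta b$, $a,b\in C$, span $\End_{\F_2}(C)$. It follows that $\cR=C\otimes\cR'$, where $\cR'=\cR\cap\Ch(X)$.

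The remaining operator satisfies
\[
  \Delta_n(ab)=\Delta_n(a)b+a\Delta_n(b)-x_n\Delta_n(a)\Delta_n(b).
\]
Since each $\Delta_n(x_i)$ is even, $\Delta_n$ is $C$-linear on $\Ch(\cB)$. By (C1), we have $\Delta_n(z_j)=e_{j-1}(x_1,\dotsc,x_{n-1})$. This equals $x_n^{j-1}$ in $C$, because $\prod_i(1+x_i)=1$ there. Induction on $|I|$ gives
\begin{equation}\label{eq:Delta-n}
  \Delta_n(z_I)=\sum_{\emptyset\ne I'\subseteq I}x_n^{\|I'\|-1}z_{I\setminus I'}\quad\text{in }\Ch(\cB).
\end{equation}
Let $\partial_l$ be the linear operator on $\Ch(X)$ that sends $z_I$ to $z_{I\setminus\{l\}}$ if $l\in I$, and to $0$ otherwise. The elements $1,x_n,\dotsc,x_n^{n-1}$ of $C$ are linearly independent and $x_n^n=0$. So \eqref{eq:Delta-n} shows that $\cR'$ is stable under $\sum_{\|I\|=l}\prod_{i\in I}\partial_i$ for each $l\in[n]$. This operator is $\partial_l$ plus a polynomial in $\partial_1,\dotsc,\partial_{l-1}$. Hence $\cR'$ is stable under every $\partial_l$.

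Put $J=\{j\mid z_j\in\cR'\}$, so that $\cR_J\subseteq\cR$. Suppose that the inclusion is strict, and choose a homogeneous $a\in\cR'\setminus\cR_J$ of least degree. We may assume that no $z_I$ with $I\subseteq J$ occurs in $a$. If some $z_I$ with $|I|\ge2$ occurs, choose $j\in I\setminus J$ and $l\in I\setminus\{j\}$. Then $z_{I\setminus\{l\}}$ occurs in $\partial_l a$, which contradicts minimality. So $a=z_j$ with $j\notin J$, which is absurd. Thus $\cR=\cR_J$, and the condition on $J$ follows from $z_j^2=z_{2j}$.

Conversely, this condition makes $\cR_J$ a subring, and it is stable by \eqref{eq:Delta-n}. The last assertion follows from (C3).
\end{proof}

\begin{cor}\label{cor:rational}
Let $q$ be a form. The ring of rational classes in $\Ch(\cB)$ is $\cR_{J(q)}$, and the rational classes in $\Ch(X)$ are spanned by the $z_I$ with $I\subseteq J(q)$. In particular, the least dimension of a nonzero rational class in $\Ch(X)$ is $\|D(q)\|$.
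\end{cor}

\begin{proof}
By the projective bundle formula for $\cB_q\to X_q$, the rational classes on $\cB$ are obtained from those on $X$ by tensoring with $C$. Now apply Proposition~\ref{prop:stable}.
\end{proof}

\begin{rem}
Corollary~\ref{cor:rational} is due to Vishik \cite[Main Thm.~5.8]{Vi05}. Demazure operators are used to study rational cycles in a similar way in \cite{PS21}.
\end{rem}

\section{Admissible sets and binary digits}\label{sec:digits}

The purpose of this section is to put \eqref{eq:admissible} in the form in which it will be used.

For an integer $j\ge0$, we write $s\in j$, and call $s$ a \emph{digit} of $j$, if $2^s$ occurs in the binary expansion of $j$. We write $i\sqsubseteq j$ if every digit of $i$ is a digit of $j$. By Lucas' theorem, this holds if and only if $\binom{j}{i}$ is odd. The integers $i\wedge j$ and $i\oplus j$ are those whose sets of digits are the intersection and the symmetric difference of the sets of digits of $i$ and $j$. For $p>0$, we let $\tau(p)$ be the largest digit of $p$.

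\begin{defin}[Lower set]\label{def:lower}
A subset $D\subseteq[n]$ is \emph{lower} if $j-2^s+m\in D$ whenever
\[
  j\in D,\qquad s\in j,\qquad 0<m<2^s,\qquad m\wedge j=0.
\]
In other words, $D$ is stable under replacing one digit by a nonempty set of smaller unused digits.
\end{defin}

\begin{lem}\label{lem:lower}
If $J\subseteq[n]$ is admissible, then $[n]\setminus J$ is lower.
\end{lem}

\begin{proof}
Let $j\in[n]$, and let $s,m$ be as in Definition~\ref{def:lower}. Put $j'=j-2^s$ and suppose that $i=j'+m$ lies in $J$. We show that $j\in J$ by descending induction on the smallest digit $d$ of $m$.

Let $d'$ be the least integer greater than $d$ that is not a digit of $i$. Then $d'\le s$. Set
\[
  l=2^d+\sum_{e\in j',\ d<e<d'}2^e,\qquad m'=2^{d'}+\sum_{e\in m,\ e>d'}2^e.
\]
Then $l\sqsubseteq i$ and $i+l=j'+m'\le j$. Hence $j'+m'\in J$. If $d'=s$, this says that $j\in J$. Otherwise $0<m'<2^s$, $m'\wedge j=0$, and the smallest digit of $m'$ is $d'>d$, so the induction hypothesis applies.
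\end{proof}

\begin{lem}\label{lem:chain}
Every lower set belongs to a chain $\emptyset=D_0\subset D_1\subset\dotsb\subset D_n=[n]$ of lower sets with $|D_l|=l$.
\end{lem}

\begin{proof}
The replacements in Definition~\ref{def:lower} decrease $j$. So if $D$ is lower, the sets $D\cap[m]$ and $D\cup[m]$ are lower for $0\le m\le n$. These sets form the required chain.
\end{proof}

\section{Additive models: definitions}\label{sec:models}

In this section we introduce a family of forms whose Grassmannians are, up to a negligible boundary, the fibres of an additive map.

Fix a field $k_0$ of characteristic $2$ and an integer $r$ with $2^r>n$. Let $k=k_0(b_0,\dotsc,b_{r-1})$ be a rational function field. For $0\le i<2^r$ put $a_i=\prod_{s\in i}b_s$, so that
\begin{equation}\label{eq:a-product}
  a_ia_j=a_{i\oplus j}\,a_{i\wedge j}^2.
\end{equation}

\begin{defin}[Good field]
A field extension $K$ of $k$ is \emph{good} if the elements $a_i$, $0\le i<2^r$, are linearly independent over the subfield $K^2$ of squares.
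\end{defin}

The field $k$ is good. By Mac Lane's criterion, a separable extension of a good field is good. This applies to extensions of odd degree and to function fields of smooth integral varieties.

Let $\Gamma\cong(\Z/2)^r$ be the group with elements $g_i$, $0\le i<2^r$, and multiplication $g_ig_j=g_{i\oplus j}$. The elements $\pi_j=\prod_{s\in j}(1+g_{2^s})$ form a second basis of $\F_2[\Gamma]$. We have
\begin{equation}\label{eq:pi}
  \pi_j=\sum_{i\sqsubseteq j}g_i,\qquad g_j=\sum_{i\sqsubseteq j}\pi_i,\qquad
  \pi_i\pi_j=\begin{cases}\pi_{i+j}&\text{if }i\wedge j=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $I\subseteq[n]$, let $M_I$ be the span of the $\pi_j$, $j\in I$, and put $M=M_{[n]}$. Thus $M$ consists of the combinations of $g_0,\dotsc,g_n$ whose coefficients add up to zero. For $0<p<2^r$, put
\[
  M^p=M\cap(1+g_p)\F_2[\Gamma].
\]
The ideal $(1+g_p)\F_2[\Gamma]$ consists of the elements that have equal coefficients at $g_i$ and $g_{i\oplus p}$ for all $i$. So $M^p$ has the basis
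\begin{equation}\label{eq:first-basis}
  g_i+g_j,\qquad 0\le i<j\le n,\quad i\oplus j=p.
\end{equation}
We regard $\F_2$-vector spaces as affine spaces over $k$, so that $M(K)=M\otimes_{\F_2}K$. For $y\in K[\Gamma]$, we write $y^{[2]}$ for the element obtained by squaring the coefficients of $y$. The result is the same in either basis.

\begin{defin}[The map $\Phi$ and the forms $q_u$]
Let $N=M\oplus\bigoplus_{0<p<2^r}M^p$. Define a homomorphism of algebraic groups over $k$ by
\[
  \Phi\colon N\to M,\qquad \Phi\big(y,(c_p)\big)=y+y^{[2]}+\sum_pa_p\,c_p^{[2]},
\]
and let $U$ be its kernel. For an extension $K$ of $k$ and $u=\sum_{i=0}^nu_ig_i\in M(K)$, define the form
\[
  q_u=\xi_0^2+\sum_{i=1}^n\big(a_i\xi_i^2+\xi_i\eta_i+a_i^{-1}u_i\eta_i^2\big).
\]
Let $E_u\subseteq X_{q_u}$ be the open set of subspaces that meet the subspace $\{\eta_1=\dotsb=\eta_n=0\}$ trivially.
\end{defin}

The radical of the polar form of $q_u$ is the $\xi_0$-axis, on which $q_u$ is nonzero. So $q_u$ is indeed nondegenerate.

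\begin{lem}\label{lem:cell}
The variety $E_u$ is isomorphic to the fibre $\Phi^{-1}(u)$. Its complement in $X_{q_u}$ has no points over any good extension of $K$.
\end{lem}

\begin{proof}
An $n$-dimensional subspace complementary to $\{\eta=0\}$ is given by equations $\xi_i=\sum_{j=1}^nB_{ij}\eta_j$, $0\le i\le n$. The restriction of $q_u$ to it is
\[
  \sum_{j=1}^n\Big(a_j^{-1}u_j+B_{jj}+\sum_{i=0}^na_iB_{ij}^2\Big)\eta_j^2+\sum_{1\le i<j\le n}(B_{ij}+B_{ji})\eta_i\eta_j.
\]
By \eqref{eq:a-product}, this vanishes if and only if $B_{ij}=B_{ji}$ for $i,j\in[n]$ and
\begin{equation}\label{eq:cell}
  u_j=a_jB_{jj}+(a_jB_{jj})^2+\sum_{0\le i\le n,\ i\ne j}a_{i\oplus j}(a_{i\wedge j}B_{ij})^2\qquad(j\in[n]).
\end{equation}
By \eqref{eq:first-basis}, the formulas
\[
  y=\sum_{j=1}^na_jB_{jj}(g_0+g_j),\qquad c_p=\sum_{i<j,\ i\oplus j=p}a_{i\wedge j}B_{ij}(g_i+g_j)
\]
identify $N$ with the space of matrices that satisfy the symmetry condition. Equation \eqref{eq:cell} says that $u$ and $\Phi(y,(c_p))$ have the same coefficients at $g_1,\dotsc,g_n$. Both lie in $M$, so this means that they are equal. The calculation is valid over any $K$-algebra, which proves the first assertion.

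A point of the complement gives a nontrivial zero of $\sum_{i=0}^na_i\xi_i^2$. There is no such zero over a good field.
\end{proof}

We next choose coordinates in which $\Phi$ is triangular. Let $j\in[n]$, and let $p$ be such that $s=\tau(p)$ is a digit of $j$. By \eqref{eq:pi},
\begin{equation}\label{eq:v}
  v_{p,j}:=\pi_{j-2^s}\,(g_{2^s}+g_{p-2^s})=\pi_j+\sum_{\substack{0\ne m\sqsubseteq p-2^s\\ m\wedge j=0}}\pi_{j-2^s+m}.
\end{equation}
The indices on the right are exactly of the kind that appears in Definition~\ref{def:lower}.

\begin{lem}\label{lem:basis}
For each $p$, the elements $v_{p,j}$ with $j\in[n]$ and $\tau(p)\in j$ form a basis of $M^p$.
\end{lem}

\begin{proof}
They lie in $M^p$, because $g_{2^s}+g_{p-2^s}=g_{2^s}(1+g_p)$. They are linearly independent by \eqref{eq:v}. For a given $j$, the number of $p$ with $\tau(p)\in j$ is $\sum_{s\in j}2^s=j$. So there are $\binom{n+1}{2}$ elements $v_{p,j}$ in all. By \eqref{eq:first-basis}, this number equals $\sum_p\dim M^p$.
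\end{proof}

\begin{defin}[$N_j$ and $\varphi_j$]
Let $N_j\subseteq N$ be the span of $\pi_j\in M$ and of the elements $v_{p,j}\in M^p$ with $\tau(p)\in j$. Denote the corresponding coordinates by $y_j$ and $c_{p,j}$, and put
\[
  \varphi_j=y_j+y_j^2+\sum_{\tau(p)\in j}a_pc_{p,j}^2.
\]
For $I\subseteq[n]$, let $N_I=\bigoplus_{j\in I}N_j$.
\end{defin}

Thus $N=N_{[n]}$ and $\dim N_j=j+1$. Formula \eqref{eq:v} gives the two properties of $\Phi$ that we need:
\begin{gather}
  \Phi(w)\in\varphi_j(w)\,\pi_j+M_{[j-1]}\qquad\text{for }w\in N_j,\label{eq:triangular}\\
  \Phi(N_D)\subseteq M_D\qquad\text{for every lower set }D.\label{eq:lower-stable}
\end{gather}
The differential of $\Phi$ is the projection $(y,(c_p))\mapsto y$. Hence, for any $I\subseteq[n]$, the induced map $N_I\to M/M_{[n]\setminus I}$ is smooth of relative dimension $\|I\|$. It is surjective by \eqref{eq:triangular}.

\begin{defin}[$Y_u$ and $Z$]\label{def:YZ}
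Let $D$ be a lower set with complement $J$, and let $u\in M_D(K)$. Put
\[
  Y_u=N_D\cap\Phi^{-1}(u),\qquad Z=N_J\cap\Phi^{-1}(M_D).
\]
\end{defin}

By the preceding remarks, $Y_u$ is a smooth closed subscheme of $E_u$ of pure dimension $\|D\|$. Likewise, $Z$ is a smooth algebraic group over $k$ of dimension $\|J\|$. By \eqref{eq:lower-stable},
\begin{equation}\label{eq:product}
  \Phi^{-1}(M_D)=N_D\times Z.
\end{equation}
We denote the second projection by $\pr$. It restricts to a homomorphism $\pr\colon U\to Z$ with kernel $Y_0$.

\section{Additive models: lifting rational points}\label{sec:lifting}

We now show that $\pr\colon U\to Z$ is surjective on points over good fields. The method is that of Kato's lemma, which writes a logarithmic differential form as a sum of symbols by removing one leading term at a time (see \cite{Kat82} and \cite[Ch.~9]{GS06}). The elements $1+\theta(f)$ below play the role of the forms $df/f$.

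\begin{lem}\label{lem:kato}
Let $K$ be good, let $j\in[n]$, and let $w\in N_j(K)$ satisfy $\varphi_j(w)=0$. Then there is an element of $U(K)$ that is congruent to $w$ modulo $N_{[j-1]}(K)$.
\end{lem}

\begin{proof}
Let $y_j$ and $c_{p,j}$ be the coordinates of $w$. Since $K$ is good, a zero of $\varphi_j$ is determined by its coordinate $y_j$. In particular, we may assume that $y_j\ne0$.

\emph{Step 1: a supply of solutions.} Consider the additive group
\[
  \mathcal{U}=\Big\{y\in K[\Gamma]\ \Big|\ y+y^{[2]}\in\sum_{p>0}a_p(1+g_p)K^2[\Gamma]\Big\}.
\]
For $0\le s\le r$, let $L_s=\bigoplus_{i<2^s}a_iK^2$. This is the subfield $K^2(b_0,\dotsc,b_{s-1})$ of $K$. For a nonzero $f=\sum_if_i\in L_r$, where $f_i\in a_iK^2$, put
\[
  \theta(f)=f^{-1}\sum_if_ig_i\in K[\Gamma].
\]
By \eqref{eq:a-product}, we have $\theta(ff')=\theta(f)\theta(f')$ and $\theta(1)=1$. Moreover,
\[
  \theta(f)+\theta(f)^{[2]}=f^{-2}\sum_if_i(f+f_i)g_i=\sum_{i<l}f^{-2}f_if_l\,(g_i+g_l).
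\]
Here $f^{-2}f_if_l\in a_{i\oplus l}K^2$ and $g_i+g_l=(1+g_{i\oplus l})g_i$. So $\theta(f)\in\mathcal{U}$. Any product of elements of the form $1+\theta(f)$ is a sum of values of $\theta$, and therefore also lies in $\mathcal{U}$.

\emph{Step 2: factoring $y_j$.} Dividing the equation $\varphi_j(w)=0$ by $y_j^2$ gives
\[
  y_j^{-1}=1+\sum_{s\in j}\nu_s,\qquad \nu_s=\sum_{\tau(p)=s}a_p(c_{p,j}/y_j)^2\in b_sL_s.
\]
For $s\in j$, put $\mu_s=1+\sum_{s'\in j,\ s'<s}\nu_{s'}$. This element lies in $L_s$, and it is nonzero because its component in $a_0K^2$ is $1$. Put $h_s=1+\nu_s/\mu_s$. The product telescopes:
\[
  \prod_{s\in j}h_s=y_j^{-1}.
\]
We have $b_sh_s\in b_s+L_s$. Hence $\theta(b_sh_s)$ is $h_s^{-1}g_{2^s}$ plus a combination of the $g_i$ with $i<2^s$. The coefficients of any $\theta(f)$ add up to $1$, so
\[
  1+\theta(b_sh_s)\in h_s^{-1}\pi_{2^s}+M_{[2^s-1]}(K).
\]
By \eqref{eq:pi} and Step 1, the element $y=\prod_{s\in j}\big(1+\theta(b_sh_s)\big)$ satisfies
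\[
  y\in\mathcal{U},\qquad y\in y_j\pi_j+M_{[j-1]}(K).
\]

\emph{Step 3: conclusion.} Write $y+y^{[2]}=\sum_pa_pc_p^{[2]}$ with $c_p\in(1+g_p)K[\Gamma]$. The coefficient of $\pi_i$ on the left vanishes for $i=0$ and for $i>j$. Since $K$ is good, the same holds for each $c_p$. By Lemma~\ref{lem:basis} and \eqref{eq:v}, $c_p$ is thus a combination of the $v_{p,i}$ with $i\le j$. So $(y,(c_p))$ lies in $U(K)\cap N_{[j]}(K)$. By \eqref{eq:triangular}, its component in $N_j(K)$ is a zero of $\varphi_j$. This component has the same coordinate $y_j$ as $w$, so it equals $w$.
\end{proof}

\begin{prop}\label{prop:surjective}
Let $D$ be a lower set and let $K$ be good.
\begin{enumerate}
  \item\label{item:onto} The map $\pr\colon U(K)\to Z(K)$ is surjective.
  \item\label{item:point} If $u\in M_D(K)$ and $E_u(K)\ne\emptyset$, then $Y_u(K)\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta\in Z(K)$ be nonzero, and let $\zeta_j\in N_j(K)$ be its nonzero component of largest index. By \eqref{eq:triangular}, the coefficient of $\pi_j$ in $\Phi(\zeta)$ is $\varphi_j(\zeta_j)$. It vanishes because $j\notin D$ and $\Phi(\zeta)\in M_D(K)$. By Lemma~\ref{lem:kato}, there is $w\in U(K)$ such that all nonzero components of $\zeta-\pr(w)\in Z(K)$ have index less than $j$. Part~\eqref{item:onto} follows by induction on $j$.

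For part~\eqref{item:point}, take $w\in\Phi^{-1}(u)(K)$ and choose $w'\in U(K)$ with $\pr(w')=\pr(w)$. Then $w-w'\in Y_u(K)$.
\end{proof}

\section{Realization of admissible sets}\label{sec:realization}

We can now define the forms that we are looking for and compute their rational cycles.

\begin{defin}[The form $q_D$]
For a lower set $D\subseteq[n]$, let $k_D=k(t_j\mid j\in D)$ be the function field of $M_D$. Let $u=\sum_{j\in D}t_j\pi_j$ be the generic point of $M_D$, and put $q_D=q_u$. Explicitly,
\[
  q_D=\xi_0^2+\sum_{i=1}^n\Big(a_i\xi_i^2+\xi_i\eta_i+a_i^{-1}\Big(\sum_{j\in D,\ i\sqsubseteq j}t_j\Big)\eta_i^2\Big).
\]
\end{defin}

In the next three statements we fix $D$, put $J=[n]\setminus D$, and write $X_D$, $E$ and $Y$ for $X_{q_u}$, $E_u$ and $Y_u$. We let $\Sigma=X_D\setminus E$, and we let $\overline{Y}$ be the closure of $Y$ in $X_D$. Note that the function field $k_D(X_D)$ is good and splits $q_D$.

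\begin{lem}\label{lem:boundary}
Let $K$ be a good extension of $k_D$ that splits $q_D$. Then every zero-cycle on $\Sigma_K$ has even degree, and the push-forward $\Ch(\Sigma_K)\to\Ch\big((X_D)_K\big)=\Ch(X)$ is zero.
\end{lem}

\begin{proof}
Extensions of $K$ of odd degree are good, so the first assertion follows from Lemma~\ref{lem:cell}. If a class $\alpha$ comes from $\Sigma_K$, then so does $\alpha\beta$ for every class $\beta$, by the projection formula. Hence $\deg(\alpha\beta)$ is even for all $\beta$, and $\alpha=0$ by (C2).
\end{proof}

\begin{prop}\label{prop:vanishing}
For the form $q_D$, every rational class in $\Ch(X)$ of dimension less than $\|D\|$ is zero.
\end{prop}

\begin{proof}
Such a class has codimension $c>\|J\|=\dim Z$. By \eqref{eq:product} and homotopy invariance,
\[
  \CH^c\big(\Phi^{-1}(M_D)\big)\cong\CH^c(Z)=0.
\]
The variety $E$ is the generic fibre of $\Phi^{-1}(M_D)\to M_D$. Restriction to the generic fibre is surjective on Chow groups, so $\CH^c(E)=0$. By the localization sequence, every class in $\CH^c(X_D)$ comes from $\Sigma$. Now apply Lemma~\ref{lem:boundary} with $K=k_D(X_D)$.
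\end{proof}

\begin{prop}\label{prop:nonvanishing}
The rational class $[\overline{Y}]\in\Ch(X)$, which has dimension $\|D\|$, is nonzero.
\end{prop}

\begin{proof}
Let $Z^0$ be the identity component of $Z$. It is smooth and geometrically integral, so $k(Z^0)$ is good. By Proposition~\ref{prop:surjective}\eqref{item:onto} applied to this field, $\pr\colon U\to Z$ has a section $\sigma$ over a dense open subset $O\subseteq Z^0$.

Let $K$ be the function field of $X_D\times Z^0$, and extend scalars to $K$. This field is good and splits $q_D$, and both $E$ and $O$ have $K$-points. Take $o\in O(K)$. Replacing $\sigma$ by $\zeta\mapsto\sigma(\zeta+o)-\sigma(o)$ and $O$ by $O-o$, we may assume that $0\in O$. By Proposition~\ref{prop:surjective}\eqref{item:point}, the variety $Y$ has a $K$-point. Translation by this point identifies $E$ with $U$, and identifies $Y$ with the fibre $\pr^{-1}(0)$.

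Let $T$ be the closure of $\sigma(O)$ in $X_D$. It has dimension $\|J\|$, which is complementary to that of $\overline{Y}$. The section $\sigma\colon O\to\pr^{-1}(O)$ is a closed immersion, so $T\cap\pr^{-1}(O)=\sigma(O)$. Consequently, inside $E$, the schemes $T$ and $\overline{Y}$ meet only in the reduced rational point $\sigma(0)$.

The product $[\overline{Y}]\cdot[T]$ is represented by a zero-cycle on $\overline{Y}\cap T$, in which this point has multiplicity one (see \cite[\S\S8.1--8.2]{Ful98}). The rest of the zero-cycle lies on $\Sigma$, and it has even degree by Lemma~\ref{lem:boundary}. So $\deg([\overline{Y}]\cdot[T])$ is odd.
\end{proof}

\begin{theo}\label{thm:explicit}
For every lower set $D\subseteq[n]$, we have $D(q_D)=D$.
\end{theo}

\begin{proof}
By Corollary~\ref{cor:rational} and Propositions~\ref{prop:vanishing} and~\ref{prop:nonvanishing},
\begin{equation}\label{eq:sums}
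  \|D(q_D)\|=\|D\|\qquad\text{for every lower set }D.
\end{equation}
Include the given set in a chain $D_0\subset\dotsb\subset D_n$ as in Lemma~\ref{lem:chain}, and put $D_l'=D(q_{D_l})$. Lemma~\ref{lem:special}, applied to the family $q_u$ over $M_{D_l}$ and the subspace $M_{D_{l-1}}$, gives $D'_{l-1}\subseteq D'_l$. These inclusions are strict by \eqref{eq:sums}.

We have obtained a strictly increasing chain of $n+1$ subsets of $[n]$. Hence $D_0'=\emptyset$, and each step adds exactly one element. The element added at step $l$ is
\[
  \|D'_l\|-\|D'_{l-1}\|=\|D_l\|-\|D_{l-1}\|,
\]
which is the element of $D_l\setminus D_{l-1}$. Therefore $D'_l=D_l$ for all $l$.
\end{proof}

\begin{theo}\label{thm:main}
Let $k_0$ be a field of characteristic $2$ and let $J\subseteq[n]$. The following statements are equivalent.
\begin{enumerate}
  \item\label{item:any} We have $J=J(q)$ for a nondegenerate quadratic form $q$ of dimension $2n+1$ over some field.
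  \item\label{item:two} We have $J=J(q)$ for such a form over a finitely generated purely transcendental extension of $k_0$.
  \item\label{item:adm} The set $J$ is admissible.
\end{enumerate}
\end{theo}

\begin{proof}
Clearly \eqref{item:two} implies \eqref{item:any}, and \eqref{item:any} implies \eqref{item:adm} by (C3). If $J$ is admissible, then $D=[n]\setminus J$ is lower by Lemma~\ref{lem:lower}. By Theorem~\ref{thm:explicit}, we have $J=J(q_D)$.
\end{proof}

\begin{theo}\label{thm:subrings}
A graded unital subring of $\Ch(\cB)$ is the ring of rational cycles of some form if and only if it is stable under the formal affine Demazure algebra $\bD_A$ and under the Steenrod operations.
\end{theo}

\begin{proof}
Combine Proposition~\ref{prop:stable}, Corollary~\ref{cor:rational} and Theorem~\ref{thm:main}.
\end{proof}

\section{Examples and further properties}\label{sec:examples}

We conclude by comparing the forms $q_D$ with classical ones and by recording some consequences.

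\begin{example}
\begin{enumerate}
  \item Let $n=2^m-1$ and $D=\{n\}$. Then $q_D$ is a neighbour of the Pfister form $\langle\!\langle b_0,\dotsc,b_{m-1},t_n]\!]$. The variety $Y$ is the affine norm quadric $y+y^2+\sum_{p=1}^na_pc_p^2=t_n$.
  \item Let $n=18$ and $J=\{1,2,4,8,12,16\}$. We obtain a form of dimension $37$ for which $z_{12}$ is rational, while $z_9$, $z_{10}$, $z_{11}$, $z_{13}$, $z_{14}$, $z_{15}$, $z_{17}$ and $z_{18}$ are not.
  \item Let $n=2^r-1$ with $r\ge2$, and put $h=\lfloor r/2\rfloor$. Among the elements of $[n]$ with $h$ digits, at least $\binom{r}{h}/r^2$ have a common sum of digits. A replacement as in Definition~\ref{def:lower} either increases the number of digits, or preserves it and decreases their sum. So distinct sets of these elements generate distinct lower sets. The $J$-invariant therefore takes at least $2^{\binom{r}{h}/r^2}$ values in dimension $2n+1$.
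\end{enumerate}
\end{example}

Recall that the \emph{canonical dimension} of a smooth projective variety is the least dimension of the image of a rational self-map. It is bounded below by the canonical $2$-dimension \cite{KM06}. The canonical $2$-dimension of $X_q$ is $\|D(q)\|$ (see \cite[\S90]{EKM08}).

\begin{prop}
Let $D$ be a lower set with complement $J$. The variety $Y$ is a tower of affine quadrics of dimensions $j\in D$, and $[\overline{Y}]=z_J$ in $\Ch(X)$. There are rational maps in both directions between $X_D$ and $Y$. The canonical dimension of $X_D$ is $\|D\|=\dim Y$.
\end{prop}

\begin{proof}
By \eqref{eq:triangular}, the equations of $Y$ say that, for each $j\in D$, the function $\varphi_j+t_j$ equals a polynomial in the coordinates of index greater than $j$. This exhibits $Y$ as a tower of affine quadrics. These quadrics are smooth and geometrically integral, and hence so is $Y$. The only nonzero rational class of dimension $\|D\|$ is $z_J$, so $[\overline{Y}]=z_J$ by Proposition~\ref{prop:nonvanishing}.

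We have $Y\subseteq X_D$, and Proposition~\ref{prop:surjective}\eqref{item:point} for the field $k_D(X_D)$ gives a rational map $X_D\dashrightarrow Y$. So the canonical dimension is at most $\|D\|$. It is at least $\|D(q_D)\|=\|D\|$.
\end{proof}

\begin{rem}
\begin{enumerate}
  \item By the main theorem of \cite{PSZ08}, the mod $2$ Chow motive of $\cB_q$ is a sum of shifts of one indecomposable motive, whose Poincar\'e polynomial is $\prod_{j\in D(q)}(1+t^j)$. Theorem~\ref{thm:main} thus gives the complete list of the polynomials that occur.
  \item The form $q_u$ is a subform of $\sum_{i=0}^n(a_i\xi_i^2+\xi_i\eta_i+a_i^{-1}u_i\eta_i^2)$, which has Arf invariant $\sum_iu_i=0$. Each component of the maximal orthogonal Grassmannian of the larger form is isomorphic to $X_{q_u}$ (see \cite[\S85]{EKM08}). Hence Theorem~\ref{thm:main} also holds for forms of dimension $2n+2$ with trivial discriminant.
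\end{enumerate}
\end{rem}

\begin{rem}\label{rem:char0}
The form $q_D$ lifts to a complete discrete valuation ring of characteristic $0$. Specialization of cycles shows only that the $J$-invariant of the lift is contained in $J(q_D)$. Equality would follow if the class of $\overline{Y}$ could be lifted, and we do not know whether this is possible. So Vishik's question remains open over fields of characteristic different from $2$. Theorem~\ref{thm:main} does show that any further restriction on the $J$-invariant over such fields must fail in characteristic $2$.
\end{rem}

\end{document}
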